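\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cl}{C^{1,1}_{\rm loc}}
\newcommand{\dU}{d_U}

\begin{document}
\title[Non-uniqueness for all horizons in Mean Field Games]{A sharp condition on the Hamiltonian for non-uniqueness at all time horizons in Mean Field Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hamiltonians $H$ for which a second order Mean Field Game with Lipschitz costs can have multiple solutions for every time horizon $T$. In any dimension, and with no convexity assumption, they are exactly those that are not of class $\Cl$. For each of them we construct a game with arbitrarily weak coupling and a continuum of solutions for all $T$, and a game with $C^\infty$ costs and at least two solutions for all $T$. For convex $H$ and a natural class of pair interactions, we show that uniqueness can fail for all $T$ unless the interaction is monotone or $H\in \Cl$. When $DH$ is Lipschitz we compute the exact horizon of uniqueness for costs with Lipschitz gradients.
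\end{abstract}
\keywords{Mean Field Games, finite horizon, non-uniqueness, non-smooth Hamiltonians}
\maketitle
\tableofcontents

\section{Introduction}
This paper is concerned with the role of the regularity of the Hamiltonian in the uniqueness theory of finite-horizon Mean Field Games (MFGs). The system under study is
\begin{equation}\label{mfg}
\left\{\begin{array}{ll}
-v_t+H(Dv)=\Delta v+F(x,m(t))\quad\text{in }(0,T)\times\X, & v(T,x)=G(x,m(T)),\\[4pt]
m_t-\dv(DH(Dv)\,m)=\Delta m\quad\text{in }(0,T)\times\X, & m(0)=\nu,
\end{array}\right.
\end{equation}
where $\X$ is $\R^d$ or the torus $\T^d$, $m(t)$ is a probability measure, and $H:\R^d\to\R$ is locally Lipschitz.

Uniqueness is classical in two regimes. In the first, $H$ is convex and the costs $F,G$ are monotone \cite{LL}. In the second, $H\in\Cl$, the costs are Lipschitz in $m$, and $T$ is small \cite{L,BF,BC}. Bardi and Fischer \cite[Section 2.1]{BF} showed that a short horizon alone is not enough. For $d=1$, $H(p)=\max_{a\le\gamma\le b}\{-p\gamma\}$ with $a<0<b$, and costs that reward imitation, they found two solutions for every $T>0$. Their examples violate several hypotheses of their short-horizon theorem at once, and at the end of \cite[Section 4.2]{BF} they ask which one is responsible. They expect it to be the smoothness of $H$, and guess that at least the continuity of $DH$ is needed.

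We prove that the exact condition is the local Lipschitz continuity of $DH$, and that it is necessary for each individual Hamiltonian. The first part of the paper contains three results of non-uniqueness. In each of them $H\notin\Cl$, the dimension is arbitrary, and the same data work for all $T>0$.

\noindent - The main one is Theorem \ref{T1}. For every such $H$, on $\R^d$ or $\T^d$, it gives a continuum of solutions. The terminal cost is independent of $m$, and the running cost has an arbitrarily small Lipschitz constant in $m$. The costs and the value functions satisfy the hypotheses of the uniqueness theorem of \cite{BF}.

\noindent - Theorem \ref{T2} gives two solutions on $\R^d$ with costs that are $C^\infty$ in both variables, for every such $H$ and every $\nu$.

\noindent - Theorem \ref{T3} gives two solutions on $\T^d$, for convex $H$, with a prescribed non-monotone pair interaction of any strength.

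\noindent No rate is assumed for the failure of the Lipschitz condition. For instance, $H$ may be $C^1$ and uniformly convex, with $DH$ log-Lipschitz.

In the second part we compare these results with uniqueness theorems. A variant of the short-horizon theorem completes the characterization of $\Cl$ Hamiltonians (Corollary \ref{C1}). For convex $H$ and pair interactions that are one-dimensional or have the symmetries of the cube, the two classical regimes are the only ones that persist when terms independent of $m$ are added to the costs (Corollary \ref{C2}). For every non-affine $H$ with Lipschitz gradient we find the optimal horizon of uniqueness for costs with Lipschitz gradients (Proposition \ref{P1}). Unlike \cite[Section 2]{BF}, we treat only constant diffusion. A question that we leave open is stated in Remark \ref{open}.

We conclude with some bibliographical comments. MFGs were introduced in \cite{LL,HMC}; see \cite{CD} for the probabilistic theory. Further examples of multiple solutions with finite horizon are in \cite{BrC,CT,Cir,BN}. The recent example of Averboukh and Mayorga \cite{AM} has a quadratic Hamiltonian, and the Lipschitz constant of its terminal cost must blow up as the horizon shrinks. Uniqueness under other smallness or monotonicity conditions is proved in \cite{Amb,MM,GM}. For non-differentiable $H$ we read \eqref{mfg} as a differential inclusion, following Osborne and Smears \cite{OS}, who treat the convex case and prove uniqueness for monotone costs. We are not aware of earlier results on the necessity of $C^{1,1}$ regularity.

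\section{A continuum of solutions of the MFG system}

\subsection{Assumptions and notion of solution}
We write $\langle\phi,\mu\rangle=\int\phi\,d\mu$, and denote by $\|\mu\|$ the total variation norm, by $d_1$ the Monge--Kantorovich distance, and by $\B(x,r)$ an open ball. Functions on $\T^d$ are identified with periodic functions, and densities with measures. The costs are called \emph{admissible} if the following conditions hold for some $L$.
\begin{description}
\item[(C1)] $F(\cdot,\mu)$ and $G(\cdot,\mu)$ are $L$-Lipschitz and bounded by $L(1+|x|)$, for all $\mu$.
\item[(C2)] The differences $\bar F=F(\cdot,\mu)-F(\cdot,\mu')$ and $\bar G=G(\cdot,\mu)-G(\cdot,\mu')$ satisfy
\[
|\bar F(x)-\bar F(y)|\le L(1+|x-y|)\|\mu-\mu'\|,\qquad |\bar G(x)-\bar G(y)|\le L|x-y|\,\|\mu-\mu'\| .
\]
\end{description}
For a bounded Borel vector field $b$, which we call a drift, the problem
\begin{equation}\label{FP}
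m_t-\dv(bm)=\Delta m,\qquad m(0)=\nu,
\end{equation}
has a unique distributional solution among weakly continuous curves of probability measures. It is the law of the solution of $dX=-b(t,X)dt+\sqrt2\,dW$ with initial law $\nu$; see \cite{BKRS,Ver}. By Girsanov's theorem and Pinsker's inequality, the solutions for two drifts satisfy
\begin{equation}\label{TV}
\|m(t)-m'(t)\|\le\sqrt t\,\|b-b'\|_\infty .
\end{equation}

Let $\partial H$ be Clarke's generalized gradient \cite{Cl}. It is $\{DH\}$ if $H\in C^1$, and the usual subdifferential if $H$ is convex. A \emph{solution} of \eqref{mfg} is a pair $(v,m)$ with the following properties: $v$ is continuous on $[0,T]\times\X$ and solves the first line classically, $Dv$ is bounded, and $m$ solves \eqref{FP} for a drift with $b\in\partial H(Dv)$ a.e. Comparison of $v$ with its translates in $x$ gives, under (C1),
\begin{equation}\label{grad}
\|Dv\|_\infty\le L(1+T).
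\end{equation}
Two solutions are called \emph{distinct} if $Dv_1\not\equiv Dv_2$. Thus we do not count the non-uniqueness that comes merely from different choices in $\partial H$. In the main theorem this choice can even be fixed in advance. A \emph{selection} is a Borel map $\beta$ such that $\beta(p)\in\partial H(p)$ for all $p$, and $\beta(p)=DH(p)$ wherever $H$ is differentiable.

\subsection{Non-uniqueness for every horizon}
Let $U\subset\X$ be an open ball, of diameter less than $1$ if $\X=\T^d$. We use the pseudo-distance
\[
\dU(\mu,\mu'):=\sup\{\langle\phi,\mu-\mu'\rangle:\ \phi\in C^\infty_c(U),\ |\phi|\le1,\ |D\phi|\le1\}.
\]
It is bounded by each of $d_1(\mu,\mu')$, $\|\mu-\mu'\|$, and $|U|^{1/2}\|\mu-\mu'\|_2$.

\begin{thm}\label{T1}
Let $H$ be locally Lipschitz and not in $\Cl(\R^d)$. Let $\beta$ be a selection, $\nu\in C^2_c(U)$ a probability density, and $\eps\in(0,1]$. Then there are a terminal cost $G(x,\mu)=g(x)$ with $g\in C^\infty_c(U)$, and a bounded running cost $F$ with
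\[
|F(x,\mu)-F(x',\mu')|\le C|x-x'|+\eps\,\dU(\mu,\mu'),\qquad F(x,\mu)=H(0)\ \text{ for }x\notin U,
\]
such that for every $T>0$ the system \eqref{mfg} has $2^{\aleph_0}$ pairwise distinct solutions. They have drift $\beta(Dv)$, satisfy $\supp v(t,\cdot)\subset U$, and have pairwise different flows $m$.
\end{thm}

The idea is to take $Dg$ constant on each of infinitely many small balls, with values at which $\beta$ is very steep. A tiny tilt of $v$ on one ball then displaces the population by a much larger amount. A Lipschitz cost can detect the displacement and produce the tilt, and this can be switched on or off independently on each ball.

\begin{proof}
\emph{Step 0.} Since $\beta=DH$ a.e., there is a point $p_*$ in no neighbourhood of which $\beta$ is Lipschitz. Fix a ball $U'$ with $\supp\nu\subset U'\Subset U$, and $g_0\in C_c^\infty(U)$ with $Dg_0=p_*$ in $U'$. The gradients of our solutions will be bounded by $\|Dg_0\|_\infty+1$, and no further relation between $H$ and $\beta$ will be used. After changing them for large $|p|$, we may thus assume that $H$ is $B$-Lipschitz and $|\beta|\le B$. Let $R=R(d,B)$ be the integer given by Lemma \ref{LA} in the Appendix.

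\smallskip
\emph{Step 1. Large increments of $\beta$.} We claim that there are $p_n\to p_*$, $\lambda_n\to0^+$, $|e_n|\le1$, unit vectors $u_n\to u$, and $\omega_n>0$ such that $\omega_n/\lambda_n\to\infty$ and
\begin{equation}\label{pairs}
\beta(p_n+\lambda_ne_n)-\beta(p_n)=\omega_nu_n,\qquad
|\beta(p_n+\lambda_n\xi)-\beta(p_n)|\le8R\,\omega_n\quad\text{for }|\xi|\le2R .
\end{equation}
We use a doubling argument, as in \cite{PQS}. Put $o_\lambda(p):=\sup_{|e|\le1}|\beta(p+\lambda e)-\beta(p)|$. Some segment in $\B(p_*,1/n)$ has a difference quotient of $\beta$ at least $n$. By subdividing it we find arbitrarily small $\lambda$, and $p$ in that ball, with $o_\lambda(p)\ge n\lambda$. As long as there is $p'$ with $|p'-p|\le2R\lambda$ and $o_\lambda(p')>2o_\lambda(p)$, we replace $p$ by $p'$. This stops after at most $\log_2(2B/\lambda)$ moves, so for $\lambda=\lambda_n\le1/n$ small enough the final point $p_n$ lies in $\B(p_*,2/n)$. Choose $e_n$ so that $\omega_n\ge o_\lambda(p_n)/2$. The inequality in \eqref{pairs} follows by cutting $[p_n,p_n+\lambda\xi]$ into $2R$ equal parts. Finally we pass to a subsequence along which $u_n$ converges.

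\smallskip
\emph{Step 2. Test functions.} Since $\nu$ has compact support in $U$, neither of the continuous functions $\Delta\nu+\beta(p_*)\cdot D\nu$ and $u\cdot D\nu$ vanishes identically. So we can choose $\phi_0\in C_c^\infty(U')$, disjoint balls $\B(x_n,3r_n)\subset U'\setminus\supp\phi_0$ with $r_n\le1$, and $\phi_n\in C_c^\infty(\B(x_n,r_n))$, $n\ge1$, such that
\[
\ell(\nu)=1,\qquad\langle u\cdot D\phi_n,\nu\rangle=2,\qquad\text{where }\ \ell(\mu):=\langle\Delta\phi_0-\beta(p_*)\cdot D\phi_0,\mu\rangle .
\]
Set also $\tau(\mu):=\langle\phi_0,\mu-\nu\rangle$. Both $\ell$ and $\tau$ are bounded and $\dU$-Lipschitz. In the rest of the proof $C$ denotes constants depending only on $d,B,U,\nu,\phi_0$, and $C_n$ denotes constants that may depend also on $\phi_n$.

\smallskip
\emph{Step 3. The functional $\tau$ as a clock.} Let $s_0\le1$, let $b(s,x)$ be a drift with $|b|\le B$, and let $\kappa\in C([0,s_0];[\frac12,2])$. Let $\rho\in C([0,s_0];L^2)\cap L^2(0,s_0;H^1)$ solve
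\begin{equation}\label{rho}
\rho_s=\kappa(s)\dv(D\rho+b\rho),\qquad\rho(0)=\nu .
\end{equation}
This is \eqref{FP} in the time $t=\int_0^s\kappa$. If $w_s=\kappa\dv(Dw+bw)+\dv E$ and $w(0)=0$, multiplication by $w$ and Gronwall's lemma give
\[
\|w(s)\|_2^2+\int_0^s\|Dw\|_2^2\le C\int_0^s\|E\|_2^2 .
\]
With $w=\rho-\nu$ and $E=\kappa(D\nu+b\nu)$ we obtain
\begin{equation}\label{en1}
\|\rho(s)-\nu\|_2^2+\int_0^s\|D\rho+b\rho\|_2^2\le Cs .
\end{equation}
For a second triple $(b',\kappa',\rho')$ we take $w=\rho-\rho'$ and $E=(\kappa-\kappa')(D\rho'+b'\rho')+\kappa(b-b')\rho'$, and get
\[
\|\rho(s)-\rho'(s)\|_2^2\le Cs\|\kappa-\kappa'\|_\infty^2+C\int_0^s\|b(r)-b'(r)\|_\infty^2\,dr .
\]
Hence we can fix $s_0$ so small that, for every such $b$, the map $\kappa\mapsto1/\ell(\rho(\cdot))$ is a $\frac12$-contraction of $C([0,s_0];[\frac12,2])$. From now on $\kappa$ is its fixed point, so that $b$ determines $(\kappa,\rho)$ and
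\begin{equation}\label{en2}
\|\kappa-\kappa'\|^2_\infty+\sup_{s\le s_0}\|\rho(s)-\rho'(s)\|_2^2\le C\int_0^{s_0}\|b(r)-b'(r)\|^2_\infty\,dr .
\end{equation}
If $b=\beta(p_*)$ on $\supp\phi_0$, then $\frac d{ds}\tau(\rho)=\kappa\,\ell(\rho)=1$. Testing \eqref{rho} with the other smooth functions of Step 2, we find altogether
\begin{equation}\label{clock}
\tau(\rho(s))=s,\qquad|\ell(\rho(s))-1|\le Cs,\qquad|\langle\phi_n,\rho(s)-\rho(s')\rangle|\le C_n|s-s'| .
\end{equation}

We also need to know that the population never returns near $\nu$. The process $x+\sqrt2\,W$ is outside $U$ at time $s_0/2$ with a probability that is bounded below uniformly in $x$. By Girsanov's theorem and the Cauchy--Schwarz inequality, the same is true uniformly over drifts bounded by $B$. By the Markov property, the corresponding solutions of \eqref{FP} satisfy $m(t)(U)\le1-1/C$ for $t\ge s_0/2$. Testing with a cutoff function in $C_c^\infty(U)$ equal to $1$ on $\supp\nu$, we find $c_0\in(0,1]$ such that, for all these drifts,
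\begin{equation}\label{noreturn}
\dU(m(t),\nu)\ge2c_0\qquad\text{for }t\ge s_0/2 .
\end{equation}

\smallskip
\emph{Step 4. The building blocks.} We shall select times $s_n\le\min\{r_n^2,2^{-n}s_0\}$ and a subsequence of the sequence of Step 1, which we do not relabel. Take $\chi_n\in C_c^\infty(\B(x_n,3r_n))$ equal to $1$ on $\B(x_n,2r_n)$, and set
\[
g_n(x):=\chi_n(x)\,(p_n-p_*)\cdot(x-x_n),\qquad g:=g_0+\sum_{n\ge1}g_n,\qquad
h_n(\xi):=\frac{H(p_n+\lambda_n\xi)-H(p_n)}{\lambda_n}.
\]
Thus $Dg=p_n$ on $\B(x_n,2r_n)$. Let $z,w$ be given by Lemma \ref{LA} for $h=r_nh_n$ and $e=e_n$. The functions $z_n(x):=r_nz(\frac{x-x_n}{r_n})$ and $w_n(x):=r_n^{-1}w(\frac{x-x_n}{r_n})$ satisfy
\begin{equation}\label{zn}
w_n=h_n(Dz_n)-\Delta z_n .
\end{equation}
Let $\vartheta_n$ be smooth, with values in $[0,1]$, equal to $1$ for $s\le s_n-s_n^2$ and to $0$ for $s\ge s_n$. Define
\begin{gather*}
Z_n(s,x):=\vartheta_n(s)\big(z_n(x)+s\,w_n(x)\big),\qquad s\ge0,\\
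f_n(x,\mu):=\lambda_n\big[-\ell(\mu)\,\partial_sZ_n-\Delta Z_n+h_n(DZ_n)\big]\big(\tau(\mu)^+,x\big).
\end{gather*}
Both vanish for $x\notin\B(x_n,2r_n)$, and $f_n(\cdot,\mu)=0$ if $\tau(\mu)\ge s_n$. Moreover $|DZ_n|\le2R$, and $DZ_n=\vartheta_ne_n$ on $\B(x_n,r_n)$ because $w_n$ is constant there.

By \eqref{zn}, $\Delta z_n$ is Lipschitz. Hence $f_n/\lambda_n$ is a Lipschitz function of $(x,\tau,\ell)$, and by \eqref{zn} again it vanishes at $(\tau,\ell)=(0,1)$. So there is $K_n$ such that $\|Z_n\|_{C^{1,2}}\le K_n$ and
\begin{equation}\label{fn}
|f_n(x,\mu)-f_n(x',\mu')|\le K_n\lambda_n\big(|x-x'|+\dU(\mu,\mu')\big),\qquad|f_n(x,\rho(s))|\le K_n\lambda_ns,
\end{equation}
for every $\rho$ satisfying \eqref{clock}. The bounds in Lemma \ref{LA} are uniform. Therefore $K_n$ depends on $r_n$ and $s_n$, but \emph{not} on $p_n,\lambda_n,e_n$.

We now make the selection by induction. Here $C_n$ stands for the largest of the finitely many constants named $C$ or $C_n$ in the proof; these do not depend on the selection. At stage $n$ we first take $s_n$ so small that
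\begin{equation}\label{ch1}
C_n\sqrt{s_n}\le c_0,\qquad 4B^2s_n\le\omega_{n-1}^2s_{n-1}\quad\text{if }n\ge2 .
\end{equation}
Since $\omega_{n-1}\le2B$, the $s_n$ are nonincreasing. Then we take the $n$-th term of the subsequence so far out that
\begin{equation}\label{ch2}
|u_n-u|\le s_n,\qquad\|g_n\|_{C^n}\le2^{-n},\qquad
K_n\lambda_n\le\eps\min\Big\{2^{-n},c_0,\frac{\omega_1}{C_1},\dots,\frac{\omega_n}{C_n}\Big\}.
\end{equation}
This is possible by Step 1. In particular $g\in C_c^\infty(U)$.

\smallskip
\emph{Step 5. Separation of the flows.} For each set $S$ of positive integers let
\[
V^S:=g+\sum_{n\in S}\lambda_nZ_n,\qquad b^S:=\beta(DV^S).
\]
The series converges in $C^{1,2}$ and $|DV^S|\le\|Dg_0\|_\infty+1$. Also $b^S=\beta(p_*)$ on $\supp\phi_0$. Let $(\kappa^S,\rho^S)$ correspond to $b^S$ as in Step 3. If $S\ne S'$ and $j$ is the least element of their symmetric difference, we claim that
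\begin{equation}\label{sep}
|\langle\phi_j,\rho^S(s)-\rho^{S'}(s)\rangle|\ge\omega_js\qquad\text{for }0\le s\le s_j .
\end{equation}
Suppose that $j\in S$. On $\B(x_j,2r_j)$ the difference $b^S-b^{S'}$ is bounded by $8R\omega_j$, by \eqref{pairs}, and vanishes for $s\ge s_j$. Elsewhere it is bounded by $2B$ and vanishes for $s\ge s_{j+1}$. By \eqref{ch1}, the right side of \eqref{en2} is then at most $C\omega_j^2s_j$. Now
\[
\frac d{ds}\langle\phi_j,\rho^{S'}-\rho^S\rangle
=\kappa^{S'}\big\langle(b^S-b^{S'})\cdot D\phi_j,\rho^{S'}\big\rangle
+\big\langle\Delta\phi_j-b^S\cdot D\phi_j,\ \kappa^{S'}\rho^{S'}-\kappa^S\rho^S\big\rangle ,
\]
and the last term is bounded by $C_j\omega_j\sqrt{s_j}$. For $s\le s_j-s_j^2$ we have $b^S-b^{S'}=\omega_ju_j$ on $\supp\phi_j$. For such $s$ the first term is at least $\omega_j(2-C_j\sqrt{s_j})$, by Step 2, \eqref{en1}, \eqref{clock} and \eqref{ch2}. At the remaining times it is at least $-C_j\omega_j$, and for $s\le s_j$ these times fill at most a fraction $s_j$ of $[0,s]$. Integration gives the lower bound $\omega_js(2-C_j\sqrt{s_j})$, and \eqref{sep} follows from \eqref{ch1}.

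Next let $s\le s_j$ and $s'\le s_0$. By \eqref{clock}, $|s-s'|\le C\dU(\rho^S(s),\rho^{S'}(s'))$. Therefore
\begin{equation}\label{sep2}
\omega_js\le|\langle\phi_j,\rho^S(s)-\rho^{S'}(s')\rangle|+C_j|s-s'|\le C_j\,\dU(\rho^S(s),\rho^{S'}(s')).
\end{equation}

\smallskip
\emph{Step 6. The running cost.} We return to the physical time $t^S(s):=\int_0^s\kappa^S\in[s/2,2s]$, and put $(v^S,m^S)(t^S(s)):=(V^S,\rho^S)(s)$. For $t\ge t^S(s_0)$ we set $v^S=g$ and let $m^S$ evolve with the drift $\beta(Dg)$. Then $m^S$ solves \eqref{FP} on $[0,\infty)$ with drift $\beta(Dv^S)$. Let $f:=H(Dg)-\Delta g$. Since $ds/dt=\ell(m^S(t))$ up to time $t^S(s_0)$, we have
\begin{equation}\label{HJ}
-v^S_t+H(Dv^S)-\Delta v^S=
\begin{cases}f+\sum_{n\in S}f_n(\cdot,m^S(t))&\text{if }t\le t^S(s_0),\\ f&\text{if }t\ge t^S(s_0).\end{cases}
\end{equation}
Let $N_n$ be the set of states at which the $n$-th term has to be switched off:
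\[
N_n:=\{\rho^{S'}(s'):\ n\notin S',\ s'\le s_0\}\cup\{m^{S'}(t):\ S'\text{ arbitrary},\ t\ge t^{S'}(s_0)\}.
\]
We define
\[
F(x,\mu):=f(x)+\sum_{n\ge1}\max\Big\{-\eps\,\dU(\mu,N_n),\ \min\big\{f_n(x,\mu),\,\eps\,\dU(\mu,N_n)\big\}\Big\}.
\]
The terms of the series are $\eps$-Lipschitz in $x$ and in $\mu$, and they are supported in disjoint balls. So $F$ has the stated properties.

We claim that $F(\cdot,m^S(t))$ is the right side of \eqref{HJ}. The $n$-th term vanishes on $N_n$, and also where $\tau\ge s_n$. In view of \eqref{fn}, it only remains to check that
\[
K_n\lambda_ns\le\eps\,\dU(\rho^S(s),\mu')\qquad\text{for }n\in S,\ s\le s_n,\ \mu'\in N_n .
\]
If $\mu'=\rho^{S'}(s')$ with $n\notin S'$, then $j\le n$ in Step 5, and this follows from \eqref{sep2} and \eqref{ch2}. If $\mu'$ is in the second part of $N_n$, then \eqref{noreturn}, \eqref{en1} and \eqref{ch1} give $\dU(\rho^S(s),\mu')\ge2c_0-C\sqrt{s_n}\ge c_0$, and we use \eqref{ch2} again.

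Finally, fix $T>0$ and let $S$ be any subset of the infinite set $\{n:2s_n\le T\}$. Then $v^S(T)=g$, so $(v^S,m^S)$ solves \eqref{mfg}. These solutions are distinct, because $Dv^S(0,x_n)$ equals $p_n+\lambda_ne_n\neq p_n$ if $n\in S$, and $p_n$ otherwise. If $m^S=m^{S'}$ on $[0,T]$, then applying $\tau$ shows that $\rho^S(s)=\rho^{S'}(s)$ for small $s$, and so $S=S'$ by \eqref{sep}.
\end{proof}

\begin{rem}
The costs of Theorem \ref{T1} are admissible. They also satisfy the $L^2$ conditions of \cite[Section 4.2]{BF}, since $G$ is independent of $\mu$ and $\|F(\cdot,\mu)-F(\cdot,\mu')\|_2\le\eps|U|\,\|\mu-\mu'\|_2$. The gradients $Dv^S$ are bounded and square integrable. The equation for $m$ holds in the weak sense, as is natural for a non-Lipschitz drift. The next theorem produces classical solutions of both equations whenever $H\in C^1$.
\end{rem}

\section{Variational approach to multiple solutions}
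The running cost built above is only Lipschitz. In this section we obtain smooth couplings, at the price of finding only two solutions. We exhibit one solution and show that it does not minimize a functional whose minimizers are solutions. This way of proving non-uniqueness was used by Briani and Cardaliaguet \cite{BrC}; see also \cite{CT,BN}. The new point is to make one solution fail to minimize on every time interval.

\subsection{Smooth costs and any initial distribution}
As in the explicit examples of \cite{BF}, the costs will be linear in $x$.

\begin{thm}\label{T2}
Let $\X=\R^d$, let $H$ be locally Lipschitz and not in $\Cl(\R^d)$, and let $\nu$ be any probability measure. Then there are smooth maps $\psi:\R^d\to\R^{2d}$ and $\mathsf f,\mathsf g:\R^{2d}\to\R^d$, bounded with all their derivatives, such that \eqref{mfg} with
\begin{equation}\label{cyl}
F(x,\mu)=x\cdot\mathsf f(\langle\psi,\mu\rangle),\qquad G(x,\mu)=x\cdot\mathsf g(\langle\psi,\mu\rangle)
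\end{equation}
has two distinct solutions for every $T>0$. If $H\in C^1$, both equations hold classically.
\end{thm}

\begin{proof}
\emph{Step 1.} Let $p_*$ be a point in no neighbourhood of which $H$ is $C^{1,1}$. A function that is both semiconcave and semiconvex is $C^{1,1}$ \cite{CS}. The system is invariant under $(v,H(p),F,G)\mapsto(-v,-H(-p),-F,-G)$, so we may assume that $H$ is not semiconcave in any neighbourhood of $p_*$. We shall use $H$ only in $\B(p_*,1)$. After a change outside this ball we may assume that it is $B$-Lipschitz, with $B\ge1$.

For every $A>0$ there are points $p$ arbitrarily close to $p_*$, with $b\in\partial H(p)$ and a unit vector $e$, such that
\begin{equation}\label{touch}
H(p+se)\ge H(p)+s\,b\cdot e+As^2\qquad\text{for small }|s| .
\end{equation}
Indeed, on some segment close to $p_*$ the function $H-A|\cdot|^2$ goes below its chord. At an interior minimum point $p$ of the difference we get \eqref{touch} with some slope $c$ in place of $b\cdot e$. By the chain rule \cite[Theorem 2.3.10]{Cl}, $c\in\partial H(p)\cdot e$.

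\smallskip
\emph{Step 2.} Let $t_0:=1/(2B)$. Take nondegenerate compact intervals $I_n$ shrinking to $0$, and functions $\chi_n\in C_c^\infty(0,t_0)$ with disjoint supports and $\chi_n=1$ on $I_n$. Take smooth $a_n\ge0$, not identically zero, supported in the interior of $I_n$, with $\|a_n\|_{C^n}\le2^{-n}$. Choose nonzero $\eta_n\in C_c^\infty(\{a_n>0\})$ and $A_n$ so large that
\begin{equation}\label{An}
\int\frac{\dot\eta_n^2}{2a_n}\,dt<A_n\int\eta_n^2\,dt .
\end{equation}
Then choose $(p_n,b_n,e_n)$ satisfying \eqref{touch} with $A=A_n$ and $|p_n-p_*|\,\|\chi_n\|_{C^n}\le2^{-n}$. Set
\[
a:=\sum a_n,\qquad\bar p:=p_*+\sum\chi_n\,(p_n-p_*),\qquad\bar y(t):=\int_0^t\bar b,
\]
where $\bar b(t)\in\partial H(\bar p(t))$ is Borel and equal to $b_n$ on $I_n$. The functions $a$ and $\bar p$ are in $C^\infty(\R)$. So is $a\bar y$, because $\bar y$ is affine on each $I_n$, with bounded coefficients. Thus
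\[
\varphi(t,y):=-\dot{\bar p}(t)+a(t)\big(y-\bar y(t)\big)
\]
is smooth, and it vanishes for $t\notin(0,t_0)$. For every $T$ the pair $(\bar p,\bar y)$ solves
\begin{equation}\label{ode}
-\dot p=\varphi(t,y),\qquad\dot y\in\partial H(p),\qquad y(0)=0,\qquad p(T)=\bar p(T).
\end{equation}

\smallskip
\emph{Step 3.} For $u\in L^2(0,T;\R^d)$ put $\eta(t):=\int_t^T\sqrt a\,u\,ds$ and
\[
J(u):=\int_0^T\Big(\tfrac12|u|^2-\big[H(\bar p+\eta)-H(\bar p)-\bar b\cdot\eta\big]\Big)dt .
\]
The functional $J$ is coercive and weakly lower semicontinuous, so it has a minimizer. Take $n$ with $I_n\subset(0,T)$. The function $u=-\lambda\dot\eta_ne_n/\sqrt{a_n}$ gives $\eta=\lambda\eta_ne_n$, and $J(u)<0$ for small $\lambda>0$ by \eqref{touch} and \eqref{An}. Hence $\eta\not\equiv0$ for the minimizer.

The generalized gradient of $\eta\mapsto\int H(\bar p+\eta)\,dt$ on $L^2$ consists of measurable selections of $\partial H(\bar p+\eta)$ \cite[Theorem 2.7.5]{Cl}. So the minimizer satisfies $u(t)=\sqrt{a(t)}\int_0^t(b-\bar b)$ for one such selection $b$. This says that $p:=\bar p+\eta$ and $y(t):=\int_0^tb$ form a second solution of \eqref{ode}. Note that $|\eta|\le\int_0^{t_0}2Bt\,dt\le1/4$, so $p$ stays in $\B(p_*,1)$.

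\smallskip
\emph{Step 4.} Let $\mu_{t,y}$ be the law of $\xi-y+\sqrt2\,W_t$, where $\xi$ has law $\nu$ and is independent of $W$. Fix $k\in(0,1]$ so small that $\hat\nu_j:=\langle e^{ikx_j},\nu\rangle\ne0$ for all $j$, and let $\psi_j(x):=e^{ikx_j}/\hat\nu_j\in\mathbb C\simeq\R^2$. Then
\[
\langle\psi_j,\mu_{t,y}\rangle=e^{-k^2t-iky_j}.
\]
For $t\le t_0$ and $|y|\le1/2$ the points $\langle\psi,\mu_{t,y}\rangle$ form a compact subset of $O:=(\mathbb C\setminus(-\infty,0])^d$. Take $\chi\in C_c^\infty(O)$ equal to $1$ on it. For $z\in O$ put $t(z):=-k^{-2}\log|z_1|$, $y_j(z):=-k^{-1}\arg z_j$, and
\[
\mathsf f(z):=\chi(z)\,\varphi(t(z),y(z)),\qquad\mathsf g(z):=p_*+\chi(z)\big(\bar p(t(z))-p_*\big).
\]
Then $F(x,\mu_{t,y})=x\cdot\varphi(t,y)$ and $G(x,\mu_{t,y})=x\cdot\bar p(t)$ whenever $t\ge0$ and $|y|\le Bt$. So each of the two solutions of \eqref{ode} gives the solution
\begin{equation}\label{affine}
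v(t,x)=p(t)\cdot x-\int_t^TH(p(s))\,ds,\qquad m(t)=\mu_{t,y(t)}
\end{equation}
of \eqref{mfg}. If $H\in C^1$, then $y\in C^1$ and $m$ is a classical solution for $t>0$.
\end{proof}

\subsection{Convex Hamiltonians and pair interactions}
Now $\X=\T^d$ and the interaction is given in advance. Let $K_F,K_G\in C^\infty(\T^d\times\T^d)$ be symmetric kernels. For a signed measure $\rho$ write
\[
K_F\rho(x):=\int K_F(x,y)\,d\rho(y),\qquad Q_F(\rho):=\langle K_F\rho,\rho\rangle,
\]
and similarly for $K_G$. A kernel is monotone in the sense of Lasry and Lions when its quadratic form is nonnegative on measures of zero mass. We assume that monotonicity fails in every direction:
\begin{description}
\item[(K)] for every unit vector $e$ there is $\zeta\in C^\infty(\T^d)$ with $Q_F(e\cdot D\zeta)<0$ or $Q_G(e\cdot D\zeta)<0$.
\end{description}

\begin{thm}\label{T3}
Let $H$ be convex and not in $\Cl(\R^d)$, and assume {\rm(K)}. Then there are $g\in C^\infty(\T^d)$ and a positive continuous probability density $\nu$ such that, with $f:=H(Dg)-\Delta g$ and
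\[
F(\cdot,\mu)=f+\eps K_F(\mu-\nu),\qquad G(\cdot,\mu)=g+\eps K_G(\mu-\nu),
\]
the system \eqref{mfg} has two distinct solutions for all $T>0$ and all $\eps>0$.
\end{thm}

\begin{proof}
Let $H^*$ be the convex conjugate of $H$, and $\Gamma(p,b):=H(p)+H^*(b)-p\cdot b$. Then $\Gamma\ge0$, with equality if and only if $b\in\partial H(p)$.

\smallskip
\emph{Step 1.} Let $p_*$ be a point in no neighbourhood of which $H$ is $C^{1,1}$. We claim that there are $p_n\to p_*$, $b_n\in\partial H(p_n)$, unit vectors $e_n\to e$, numbers $\delta_n\to0$, and continuous curves $\beta_n$ with
\begin{equation}\label{cheap}
\beta_n(s)=b_n+se_n+o(s),\qquad\Gamma(p_n,\beta_n(s))\le\delta_ns^2\quad\text{for small }|s| .
\end{equation}
The Moreau envelopes $H_\gamma(q):=\min_p\{H(p)+|q-p|^2/(2\gamma)\}$ are $C^{1,1}$ and converge to $H$ locally uniformly as $\gamma\to0$. Their gradients are locally bounded uniformly in $\gamma$, and $DH_\gamma(q)\in\partial H(q-\gamma DH_\gamma(q))$. Their Hessians cannot stay bounded in any ball around $p_*$. So there are $\gamma_n\to0$, points $q_n\to p_*$ at which $DH_{\gamma_n}$ is differentiable, and $\xi_n\to0$, such that $e_n:=D^2H_{\gamma_n}(q_n)\xi_n$ is a unit vector. Put
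\[
\beta_n(s):=DH_{\gamma_n}(q_n+s\xi_n),\qquad\pi_n(s):=q_n+s\xi_n-\gamma_n\beta_n(s),\qquad(p_n,b_n):=(\pi_n(0),\beta_n(0)).
\]
Since $\beta_n(s)\in\partial H(\pi_n(s))$ for all $s$, we have for small $|s|$
\[
\Gamma(p_n,\beta_n(s))\le(\beta_n(s)-b_n)\cdot(\pi_n(s)-p_n)\le s\,\xi_n\cdot(\beta_n(s)-b_n)\le2|\xi_n|s^2 .
\]
The claim follows by passing to a subsequence.

\smallskip
\emph{Step 2.} Write $Q$ and $K$ for either of the two forms and its kernel. Then $Q(e\cdot D\zeta)$ is the quadratic form in $\zeta$ with the continuous kernel $(e\cdot D_x)(e\cdot D_y)K$, and so it makes sense for measures $\zeta$. By (K) and approximation with Riemann sums, there is a signed measure $\bar\zeta$, supported on finitely many points $y_j$, such that one of
\[
q_F:=Q_F(e\cdot D\bar\zeta),\qquad q_G:=Q_G(e\cdot D\bar\zeta)
\]
is negative. Take $g_0\in C^\infty(\T^d)$ with $Dg_0=p_*$ near each $y_j$. In these neighbourhoods choose balls $\B(x_{nj},2r_{nj})$, pairwise disjoint, with $x_{nj}\to y_j$ and $r_{nj}\to0$. Let $O_n:=\bigcup_j\B(x_{nj},r_{nj})$, and choose $\zeta_n\in C_c^\infty(O_n)$, bounded in $L^1$ and converging weakly to $\bar\zeta$.

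Keeping these fixed, we pass to a subsequence in Step 1 such that $\delta_n\|\zeta_n\|_{C^2}^2\to0$. We also require $p_n\to p_*$ so fast that there is $g\in C^\infty(\T^d)$ with $Dg=p_n$ on $O_n$; it is built from $g_0$ as in Step 4 of Theorem \ref{T1}. Note that $Q_F(e_n\cdot D\zeta_n)\to q_F$ and $Q_G(e_n\cdot D\zeta_n)\to q_G$.

Let $\bar b(x)\in\partial H(Dg(x))$ be Borel and equal to $b_n$ on $O_n$. Let $\nu$ be the invariant probability density of this drift, so that $\Delta\nu+\dv(\bar b\nu)=0$. It is continuous and positive \cite{BKRS}. Then $(g,\nu)$ is a stationary solution of \eqref{mfg} for all $T$ and $\eps$.

\smallskip
\emph{Step 3.} Fix $T$ and $\eps$. Let $M-1$ be a bound for $\partial H$ on the ball of gradients allowed by \eqref{grad}. For drifts with $|b|\le M$, and $m$ solving \eqref{FP}, consider
\[
J(b):=\int_0^T\langle\Gamma(Dg,b),m(t)\rangle\,dt+\frac\eps2\int_0^TQ_F(m(t)-\nu)\,dt+\frac\eps2Q_G(m(T)-\nu).
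\]
We show that $\inf J<0$. Choose $\vartheta\in C^1([0,T])$ with $\vartheta(0)=0$ and $q_F\int_0^T\vartheta^2+q_G\vartheta(T)^2<0$. For small $\lambda$,
\[
\tilde m:=\nu+\lambda\vartheta(t)\,e_n\cdot D\zeta_n
\]
is a probability density bounded below by $\frac12\min\nu$. Since $\bar b=b_n$ on $O_n$, it solves \eqref{FP} with the drift $\bar b+\sigma e_n$, where
\[
\sigma:=\lambda\big[\dot\vartheta\,\zeta_n-\vartheta\,(\Delta\zeta_n+b_n\cdot D\zeta_n)\big]/\tilde m .
\]
Take $b:=\beta_n(\sigma)$ on $O_n$ and $b:=\bar b$ elsewhere. By \eqref{cheap} and \eqref{TV}, $\sup_t\|m(t)-\tilde m(t)\|=o(\lambda)$. Hence
\[
\limsup_{\lambda\to0}\frac{J(b)}{\lambda^2}\le C\delta_n\|\zeta_n\|_{C^2}^2+\frac\eps2\Big(Q_F(e_n\cdot D\zeta_n)\int_0^T\vartheta^2+Q_G(e_n\cdot D\zeta_n)\,\vartheta(T)^2\Big),
\]
with $C$ independent of $n$. The right side is negative for large $n$.

\smallskip
\emph{Step 4.} The pairs $(m,bm)$ with $|b|\le M$ form a convex set, which is compact for uniform $d_1$-convergence of $m$ and weak convergence of $bm$. Testing \eqref{FP} with $g$, we write the first term of $J$ as
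\[
\int_0^T\langle H^*(b)+f,m(t)\rangle\,dt+\langle g,m(T)-\nu\rangle .
\]
It is convex and lower semicontinuous in $(m,bm)$, and the other terms are continuous. So there is a minimizer $(m,bm)$. Compare it with $(1-\theta)(m,bm)+\theta(m',b'm')$ and let $\theta\to0$. By convexity of the first term, it follows that $(m,bm)$ also minimizes
\[
I(b'):=\int_0^T\langle H^*(b')+F(\cdot,m(t)),m'(t)\rangle\,dt+\langle G(\cdot,m(T)),m'(T)\rangle .
\]
The function $F(x,m(t))$ is Lipschitz in $(t,x)$. So the first line of \eqref{mfg} has a classical solution $v$ for this $m$, and $v$ satisfies \eqref{grad}. Testing the equation for $m'$ with $v$ gives
\[
I(b')=\langle v(0),\nu\rangle+\int_0^T\langle\Gamma(Dv,b'),m'(t)\rangle\,dt .
\]
The last integral vanishes for any Borel $b'\in\partial H(Dv)$, and such drifts are bounded by $M$. Hence it vanishes for the minimizer. After changing $b$ on an $m$-null set we get $b\in\partial H(Dv)$, so $(v,m)$ solves \eqref{mfg}.

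If $Dv\equiv Dg$, the equation and the terminal condition show that $K_F(m(t)-\nu)$ and $K_G(m(T)-\nu)$ are constant in $x$. Then both quadratic terms of $J$ vanish and $\min J\ge0$, contrary to Step 3.
\end{proof}

\begin{ex}
Let $H(p)=|p|^q$ with $1\le q<2$. Then \eqref{cheap} holds with $p_n=b_n=0$ and $\beta_n(s)=se$, for any unit vector $e$. The proof then works with $f=g=0$ and $\nu$ uniform. For instance, on $\T^1$ the game with $F(x,\mu)=-\eps\int\cos2\pi(x-y)\,d\mu(y)$, $G=0$ and $\nu=1$ has a non-trivial solution for all $\eps,T>0$.
\end{ex}

\begin{rem}\label{open}
In Theorem \ref{T3} all costs are smooth except for the term $f(x)$, which is as regular as $H$. We do not know whether, on the torus, every $H\notin\Cl$ admits entirely $C^\infty$ costs with multiple solutions for all $T$. On $\R^d$ this is the content of Theorem \ref{T2}.
\end{rem}

\section{Comparison with uniqueness results}

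\subsection{Short time horizon}
The next statement is a variant of the theorem of \cite{L,BF}, adapted to our costs and notion of solution. We include the short proof. The use of \eqref{TV} in a contraction argument is known from the theory of McKean--Vlasov equations \cite{La}.

\begin{thm}\label{T4}
Assume $H\in\Cl(\R^d)$, {\rm(C1)} and {\rm(C2)}. Let $B$ and $\Lambda$ be the supremum norm and the Lipschitz constant of $DH$ on $\{|p|\le2L\}$. If $T\le1$ and
\[
\sqrt T\,\big(2B+(3+\sqrt d)L\Lambda\big)<1,
\]
then \eqref{mfg} has at most one solution, for every $\nu$.
\end{thm}

\begin{proof}
For two solutions set $\Phi:=\|Dv_1-Dv_2\|_\infty$. By \eqref{grad} and \eqref{TV}, $\|m_1(t)-m_2(t)\|\le\Lambda\Phi\sqrt T$. Let $P_s=e^{s\Delta}$, and let $\bar F(s)$ and $\bar G$ be the differences of the costs along the two solutions. Duhamel's formula gives
\[
D(v_1-v_2)(t)=P_{T-t}D\bar G+\int_t^TDP_{s-t}\big[\bar F(s)-H(Dv_1(s))+H(Dv_2(s))\big]ds .
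\]
For a standard Gaussian vector $Z$ we have $DP_s\phi(x)=(2s)^{-1/2}\,\E[(\phi(x+\sqrt{2s}Z)-\phi(x))Z]$. Hence $\|DP_s\phi\|_\infty\le s^{-1/2}\|\phi\|_\infty$, and $\|DP_s\bar F\|_\infty\le(s^{-1/2}+\sqrt d)L\Lambda\Phi\sqrt T$ by (C2). It follows that
\[
\Phi\le\sqrt T\,\big(2B+(3+\sqrt d)L\Lambda\big)\Phi .
\]
So $\Phi=0$. Then $m_1=m_2$, and the first equation gives $v_1=v_2$.
\end{proof}

Theorems \ref{T1}, \ref{T2} and \ref{T4} together give the following characterization.

\begin{cor}\label{C1}
Let $\X=\R^d$ or $\T^d$, and let $H$ be locally Lipschitz. The following are equivalent:
\begin{enumerate}
\item[i)] $H\notin\Cl(\R^d)$;
\item[ii)] for some admissible costs there are distinct solutions for arbitrarily small $T$, with $\nu$ allowed to depend on $T$;
\item[iii)] for some admissible costs and some $\nu$ there is a continuum of distinct solutions for every $T>0$.
\end{enumerate}
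If $\X=\R^d$, they are also equivalent to
\begin{enumerate}
\item[iv)] for every $\nu$ there are smooth admissible costs of the form \eqref{cyl} with distinct solutions for every $T>0$.
\end{enumerate}
\end{cor}

\subsection{Monotone costs}

\begin{cor}\label{C2}
Let $\X=\T^d$, let $H$ be convex, and let $K_F,K_G$ be smooth symmetric kernels. Suppose that $d=1$, or that each kernel has the form $k(x-y)$ with $k$ invariant under permutations and sign changes of the coordinates. Consider the costs
\[
F(\cdot,\mu)=f+K_F\mu,\qquad G(\cdot,\mu)=g+K_G\mu,
\]
with $f$ Lipschitz and $g$ smooth.
\begin{enumerate}
\item[i)] If both kernels are monotone, there are no two distinct solutions, for any $f,g,\nu,T$.
\item[ii)] If $H\in\Cl$, then for all $f,g,\nu$ there is at most one solution for small $T$.
\item[iii)] In every other case there are $f,g,\nu$ with two distinct solutions for all $T>0$.
\end{enumerate}
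\end{cor}

\begin{proof}
\emph{i)} This is the argument of \cite{LL}, in the form of \cite{OS}. Test the equations for $m_1$ and $m_2$ with $v_1-v_2$, and use the subgradient inequality for $H$. With $\rho=m_1-m_2$ this gives
\[
\int_0^TQ_F(\rho(t))\,dt+Q_G(\rho(T))\le0 .
\]
Thus all these terms vanish. By the Cauchy--Schwarz inequality for $Q_F$ and $Q_G$, the functions $K_F\rho(t)$ and $K_G\rho(T)$ annihilate all measures of zero mass, so they are constant in $x$. By comparison, $v_1-v_2$ depends only on $t$.

\emph{ii)} This follows from Theorem \ref{T4}.

\emph{iii)} By Theorem \ref{T3} it suffices to check (K). If $d=1$, one of the forms is negative at a smooth function of zero mean, and such a function is a derivative. In the second case one of the kernels has a negative Fourier coefficient at some frequency $j\ne0$, hence on the whole orbit of $j$. This orbit spans $\R^d$. So, given $e$, we may assume that $j\cdot e\ne0$, and we take $\zeta=\sin(2\pi j\cdot x)$.
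\end{proof}

\begin{rem}
For $d\ge2$, condition (K) cannot be replaced by the mere failure of monotonicity. Let $H(p)=|p_1|$, and let the kernels depend only on $x_2,y_2$. The second marginal of $m$ then solves the heat equation, so all solutions have the same $v$.
\end{rem}

\subsection{The critical horizon for regular Hamiltonians}
Let $\X=\R^d$, and let $DH$ be Lipschitz with best constant $\Lambda>0$. In this subsection measures have a finite first moment, and $F$ may also depend continuously on $t$. Given $\alpha>0$ and $\gamma\ge0$, let $\mathcal C(\alpha,\gamma)$ be the class of costs that satisfy (C1) and
\begin{align*}
|D_xF(t,x,\mu)-D_xF(t,x',\mu')|&\le\alpha_1|x-x'|+\alpha_2\,d_1(\mu,\mu'),\\
|D_xG(x,\mu)-D_xG(x',\mu')|&\le\gamma_1|x-x'|+\gamma_2\,d_1(\mu,\mu'),
\end{align*}
for some nonnegative constants with $\alpha_1+\alpha_2\le\alpha$ and $\gamma_1+\gamma_2\le\gamma$. Let $\omega:=\sqrt{\alpha\Lambda}$, and let $T^*\in(0,\pi/(2\omega)]$ be the solution of
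\[
\omega\cos(\omega T^*)=\gamma\Lambda\sin(\omega T^*).
\]

\begin{prop}\label{P1}
If $T<T^*$, there is at most one solution for all costs in $\mathcal C(\alpha,\gamma)$ and all $\nu$. If $T>T^*$, then for every $\nu$ there are costs in $\mathcal C(\alpha,\gamma)$ with two distinct solutions.
\end{prop}

\begin{proof}
For the first statement we optimize the usual coupling argument for forward-backward SDEs \cite{CD}. Given two solutions, let $X^i$ be the strong solutions \cite{Ver} of $dX^i=-DH(Y^i)dt+\sqrt2\,dW$, where $Y^i_t:=Dv_i(t,X^i_t)$, with the same $W$ and the same initial value of law $\nu$. The function $Dv_i$ is bounded, continuous on $[0,T]\times\R^d$, and solves the differentiated equation, which has bounded coefficients and right side. The It\^o--Krylov formula gives
\[
Y^i_t=\E\Big[D_xG(X^i_T,m_i(T))+\int_t^TD_xF(s,X^i_s,m_i(s))\,ds\ \Big|\ \mathcal F_t\Big].
\]
Put $r(t):=\E|X^1_t-X^2_t|\ge d_1(m_1(t),m_2(t))$. Then
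\[
r(t)\le\Lambda\int_0^t\Big(\gamma\,r(T)+\alpha\int_s^Tr\Big)ds .
\]
The number $c:=\sup_{0<t\le T}r(t)/\sin(\omega t)$ is finite, and $\delta:=\omega\cos(\omega T)-\gamma\Lambda\sin(\omega T)>0$. Inserting $r\le c\sin(\omega\,\cdot)$ on the right we get
\[
r(t)\le c\,(\sin(\omega t)-\delta t)\le c\,(1-\delta/\omega)\sin(\omega t).
\]
So $c=0$, whence $m_1=m_2$ and $v_1=v_2$.

Let now $T>T^*$. There are $\Lambda'<\Lambda$ and $0<\theta\le\pi/(2T)$ with
\[
\theta^2\le\alpha\Lambda',\qquad\theta\cos(\theta T)\le\gamma\Lambda'\sin(\theta T).
\]
Indeed, take $\theta=\pi/(2T)$ if $T>\pi/(2\omega)$, and $\theta$ slightly below $\omega$ otherwise. Choose a point $\bar p$ where $DH$ is differentiable, and a unit vector $e$, with $|D^2H(\bar p)e|>\Lambda'$. Put
\[
\Theta(t,\mu):=\Big|\int x\,d(\mu-\nu)+tDH(\bar p)\Big| ,
\]
\[
F:=x\cdot e\,\min\{\alpha\Theta(t,\mu),\lambda\theta\sin(\theta t)\},\qquad
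G:=x\cdot\bar p+x\cdot e\,\min\{\gamma\Theta(T,\mu),\lambda\cos(\theta T)\}.
\]
Consider \eqref{affine} with $y(t)=\int_0^tDH(p)$. For $p\equiv\bar p$ it is a solution, because $\Theta(t,m(t))=0$. For $p(t)=\bar p+\lambda\cos(\theta t)e$ and small $\lambda>0$ we have $\Theta(t,m(t))\ge\lambda\Lambda'\sin(\theta t)/\theta$. Then both minima equal their second entries, and we obtain a second solution.
\end{proof}

\begin{rem}
As $\alpha\to0$, $T^*$ tends to $1/(\gamma\Lambda)$, which is the threshold computed for one particular Hamiltonian in \cite[Section 3.3]{BF}. For $\gamma=0$ we find $T^*=\pi/(2\sqrt{\alpha\Lambda})$. A sufficient condition of this form is due to Lions \cite{L}, as reported in \cite[Section 4.2]{BF}.
\end{rem}

\appendix
\section{Cutting off a linear function}
The function $h(Dz)$ below is in general only Lipschitz. The lemma corrects a cutoff of $e\cdot x$ so that $\Delta z$ absorbs the rough part. The tool is a parametrix of the Laplacian whose range shrinks near the boundary of an annulus, in the manner of Whitney's regularization.

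\begin{lem}\label{LA}
For every $B>0$ there is an integer $R=R(d,B)\ge1$ with the following property. Let $h:\R^d\to\R$ be $B$-Lipschitz with $h(0)=0$, and let $|e|\le1$. Then there is $z\in C^2(\R^d)$, with $z(x)=e\cdot x$ for $|x|\le1$ and $z(x)=0$ for $|x|\ge2$, such that
\[
w:=h(Dz)-\Delta z\in C^3(\R^d),\qquad\|z\|_{C^2}+\|w\|_{C^3}\le R .
\]
\end{lem}

\begin{proof}
Let $\Omega:=\{1<|x|<2\}$, and let $\varrho(x)$ be the distance from $x$ to $\R^d\setminus\Omega$. Let $Y$ be the Banach space of continuous functions $f$ that vanish outside $\Omega$ and have $\|f\|_Y:=\sup_\Omega|f|/\varrho^4<\infty$.

Take a radial $\eta\in C_c^\infty(\B(0,1))$ of integral $1$, and let $N$ be the fundamental solution of $-\Delta$. By the mean value property, $k:=N-N*\eta$ vanishes outside $\B(0,1)$. The functions $k_r:=r^{2-d}k(\cdot/r)$ and $\eta_r:=r^{-d}\eta(\cdot/r)$ satisfy
\[
-\Delta k_r=\delta_0-\eta_r,\qquad|Dk_r(x)|\le C|x|^{1-d}\,\mathbf 1_{\{|x|\le r\}} ,
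\]
where $C$ now denotes constants depending only on $d$. For $\theta\in(0,\frac12]$ and $f\in Y$ define
\[
Ef(x):=\int_\Omega k_{\theta\varrho(y)}(x-y)f(y)\,dy,\qquad Af(x):=\int_\Omega\eta_{\theta\varrho(y)}(x-y)f(y)\,dy .
\]
Then $-\Delta Ef=f-Af$ in the sense of distributions. In both integrals $|x-y|\le\theta\varrho(y)$, and hence $\frac12\varrho(y)\le\varrho(x)\le\frac32\varrho(y)$. It follows that $Ef$ and $Af$ vanish outside $\Omega$, that $Ef\in C^1(\Omega)$ and $Af\in C^\infty(\Omega)$, and that
\[
|Ef|+|DEf|\le C\theta\varrho^5\|f\|_Y,\qquad|D^jAf|\le C\theta^{-j}\varrho^{4-j}\|f\|_Y\quad(0\le j\le3).
\]
In particular $Ef\in C^1(\R^d)$ and $Af\in C^3(\R^d)$.

Fix $\chi\in C_c^\infty(\B(0,2))$ equal to $1$ near the closed unit ball, and put $\zeta(x):=\chi(x)\,e\cdot x$. Consider the map
\[
\mathcal Tf:=h(D\zeta-DEf)-h(e)\chi .
\]
The function $\mathcal T0$ vanishes outside a fixed compact subset of $\Omega$, so $\|\mathcal T0\|_Y\le CB$. Also $\|\mathcal Tf-\mathcal Tf'\|_Y\le CB\theta\|f-f'\|_Y$. For $\theta=\theta(d,B)$ small, $\mathcal T$ therefore has a fixed point $f$ with $\|f\|_Y\le2CB$. The function $z:=\zeta-Ef$ has the required values outside $\Omega$, and
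\[
h(Dz)-\Delta z=\big(f+h(e)\chi\big)-\Delta\zeta-(f-Af)=h(e)\chi-\Delta\zeta+Af .
\]
Thus $\|z\|_{C^1}$ and $\|w\|_{C^3}$ are bounded in terms of $d$ and $B$. Finally $\Delta z=h(Dz)-w$ is bounded, so $Dz$ is H\"older continuous. Then so is $\Delta z$, and the Schauder estimates bound $z$ in $C^2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Amb} D.~M. Ambrose, \emph{Existence theory for non-separable mean field games in Sobolev spaces}, arXiv:1807.02223.
\bibitem{AM} Y. Averboukh, S. Mayorga, \emph{Mean field game value multifunction: dynamic programming principle}, arXiv:2611.34268.
\bibitem{BC} M. Bardi, M. Cirant, \emph{Uniqueness of solutions in Mean Field Games with several populations and Neumann conditions}, in: PDE Models for Multi-Agent Phenomena, Springer, 2018.
\bibitem{BF} M. Bardi, M. Fischer, \emph{On non-uniqueness and uniqueness of solutions in finite-horizon Mean Field Games}, ESAIM Control Optim. Calc. Var. 25 (2019), no. 44; arXiv:1707.00628.
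\bibitem{BKRS} V.~I. Bogachev, N.~V. Krylov, M. R\"ockner, S.~V. Shaposhnikov, \emph{Fokker--Planck--Kolmogorov Equations}, Amer. Math. Soc., 2015.
\bibitem{BN} A. Bressan, K.~T. Nguyen, \emph{Generic properties of first order mean field games}, arXiv:2210.14643.
\bibitem{BrC} A. Briani, P. Cardaliaguet, \emph{Stable solutions in potential mean field game systems}, NoDEA Nonlinear Differential Equations Appl. 25 (2018).
\bibitem{CS} P. Cannarsa, C. Sinestrari, \emph{Semiconcave Functions, Hamilton--Jacobi Equations, and Optimal Control}, Birkh\"auser, 2004.
\bibitem{CD} R. Carmona, F. Delarue, \emph{Probabilistic Theory of Mean Field Games with Applications I}, Springer, 2018.
\bibitem{Cir} M. Cirant, \emph{On the existence of oscillating solutions in non-monotone mean-field games}, J. Differential Equations 266 (2019).
\bibitem{CT} M. Cirant, D. Tonon, \emph{Time-dependent focusing mean-field games: the sub-critical case}, J. Dynam. Differential Equations 31 (2019).
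\bibitem{Cl} F.~H. Clarke, \emph{Optimization and Nonsmooth Analysis}, Wiley, 1983.
\bibitem{GM} P.~J. Graber, A.~R. M\'esz\'aros, \emph{On monotonicity conditions for mean field games}, J. Funct. Anal. 285 (2023), 110095.
\bibitem{HMC} M. Huang, R.~P. Malham\'e, P.~E. Caines, \emph{Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle}, Commun. Inf. Syst. 6 (2006).
\bibitem{La} D. Lacker, \emph{On a strong form of propagation of chaos for McKean--Vlasov equations}, Electron. Commun. Probab. 23 (2018).
\bibitem{LL} J.-M. Lasry, P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. 2 (2007), 229--260.
\bibitem{L} P.-L. Lions, \emph{Lectures at the Coll\`ege de France}, 2008--2009.
\bibitem{MM} A.~R. M\'esz\'aros, C. Mou, \emph{Mean field games systems under displacement monotonicity}, arXiv:2109.06687.
\bibitem{OS} Y.~A.~P. Osborne, I. Smears, \emph{Finite element approximation of time-dependent mean field games with nondifferentiable Hamiltonians}, arXiv:2306.13174.
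\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, P. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. 139 (2007).
\bibitem{Ver} A.~Yu. Veretennikov, \emph{On strong solutions and explicit formulas for solutions of stochastic integral equations}, Math. USSR Sb. 39 (1981).
\end{thebibliography}
\end{document}
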